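\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sat}{\mathrm{sat}}
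\newcommand{\new}{\mathrm{new}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The exact depth of level raising for $\mathrm U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

{\bf Résumé} : On calcule le module de congruence entre formes anciennes
et nouvelles en une place inerte pour le groupe unitaire défini à trois
variables. Pour les formes tempérées, le facteur $1/2$ du théorème de
Bellaïche et Graftieaux disparaît.

{\bf Abstract}: We compute the congruence module between old and new
forms at an inert place for the definite unitary group in three
variables, outside a finite set of characteristics independent of the
place. For tempered forms the factor $1/2$ in the theorem of Bellaïche
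and Graftieaux can be removed, and the resulting exponent is the exact
depth of congruence with Steinberg forms. In the excluded
characteristics the loss is bounded independently of the place. The main
step is an Ihara lemma at inert places, with no hypothesis of banality,
normality or residual image.

\tableofcontents

\section{Introduction}

Let $G$ be the definite unitary group in three variables of a CM
extension $E/F$. As in \cite{BG}, fix a level $K=\prod K_v$, hyperspecial
outside a finite set $\Sigma$, a type $J$ and a weight $\rho$. Let $\psi$
be a character of the unramified Hecke algebra $\cH^\Sigma$ occurring in
the corresponding space of automorphic forms, and $L$ a number field over
which $J$, $\rho$ and $\psi$ are defined. We call $\psi$ \emph{tempered}
if it is tempered at almost every place. Otherwise $\psi$ comes from a
character of $G$ or from a non-tempered endoscopic representation
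(\cite{Ro}, \cite[\S6.4]{BG}).

Let $v_0\notin\Sigma$ be a place of $F$ inert in $E$, with residue field
of order $q$. Let $B\subset K$ be the level obtained by replacing
$K_{v_0}$ with an Iwahori subgroup, and $T_{v_0}$ the standard Hecke
operator. Let $\mu$ be \emph{any} finite place of $L$ prime to $q$, with
residue characteristic $\ell$ and completed ring of integers $\OO$. Let
$\Sigma_\mu$ consist of $\Sigma$ and the places above $\ell$.

Write $M$ and $M_B$ for the modules of $\OO$-integral forms of levels $K$
and $B$ (\S\ref{forms}), and $U_1,U_2\colon M\to M_B$ for the degeneracy
maps. Let $M_\psi\subset M$ be the $\psi$-eigenspace, $d$ its rank, and
$O(\psi)$ the saturation of $U_1M_\psi+U_2M_\psi$ in $M_B$. Let
$N\subset M_B$ be the module of new forms. Two representations of
$G(F_{v_0})$ contribute to $N$, the Steinberg representation $\St$ and
another discrete series representation $\pi^s$. They cut out saturated
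submodules $N^{\St}$ and $N^s$.

If $N'$ is one of $N^{\St}$, $N^s$, $N$, let $\cC(O(\psi),N')$ be the
torsion submodule of $M_B/(O(\psi)+N')$. Its \emph{depth} is the least
$c\ge0$ such that $\mu^c$ kills it. This is also the largest $c$ for
which some $f\in O(\psi)$, $f\notin\mu M_B$, is congruent modulo $\mu^c$
to an element of $N'$.

Two constants enter the statement. For $v\notin\Sigma$ split in $E$, with
residue field of order $q_v$, let $\cE_v$ be the Hecke operator of
$\GL_3(F_v)$ whose Satake transform is
\[
\prod_{i\ne j}(1-q_vX_i/X_j).
\]
Let $e$ be the minimum of $\val_\mu\psi(\cE_v)$ over the split places
$v\notin\Sigma_\mu$. Thus $e=0$ as soon as, at one such place, no ratio
of two Satake parameters is congruent to $q_v$. Let $t$ be the maximum of
$\val_\mu|\Gamma|$ over the finite subgroups $\Gamma\subset G(F)$ which
are conjugate in $G(F_v)$ to a subgroup of $K_v$ for every $v\in\Sigma$.
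Thus $t=0$ if $[E(\zeta_\ell):E]>3$, or if some $K_v$, $v\in\Sigma$, has
no element of order $\ell$. Neither constant depends on $v_0$. For
tempered $\psi$ both are finite, and both vanish for all but finitely
many $\mu$.

\begin{mainthm}\label{main}
Suppose that $\psi$ is tempered. Put $\lambda=\psi(T_{v_0})$ and
\begin{gather*}
n=\val_\mu(\lambda-q(q^3+1)),\qquad m=\val_\mu(\lambda+q^3+1),\\
h=\min\{m,\val_\mu(q^3+1)\}.
\end{gather*}
These numbers are finite, and the following hold.

{\rm(i)} If $e=t=0$, then
\begin{gather*}
\cC(O(\psi),N^{\St})\simeq(\OO/\mu^n)^d,\qquad
\cC(O(\psi),N^{s})\simeq(\OO/\mu^m)^d,\\
\cC(O(\psi),N)\simeq(\OO/\mu^h\oplus\OO/\mu^{n+m-h})^d.
\end{gather*}
In particular $O(\psi)$ has a congruence with Steinberg forms modulo
$\mu^n$, and none modulo $\mu^{n+1}$.

{\rm(ii)} For every $\mu$ prime to $q$, the depths of these three modules
are at most $n$, $m$ and $n+m-h$ respectively, and fall short of these
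values by at most $2e+t$.
\end{mainthm}

The theorem allows one to prescribe the new local component.

\begin{maincor}\label{cor}
Suppose that $\psi$ is tempered and $e=t=0$. Then $\psi\bmod\mu^n$
(resp.\ $\psi\bmod\mu^m$) factors through the image of
$\cH^{\Sigma_\mu}\otimes\OO$ in the endomorphisms of $N^{\St}$ (resp.\
$N^s$). If $n>0$ (resp.\ $m>0$), there is an automorphic representation
$\pi'$ of weight $\rho$, of level $K$ and type $J$ away from $v_0$, and
congruent to $\psi$ modulo a place above $\mu$, such that
$\pi'_{v_0}\simeq\St$ (resp.\ $\pi'_{v_0}\simeq\pi^s$).
\end{maincor}

Level raising modulo $\mu$ for $G$ was proved by Clozel \cite{Cl} when
$\mu\nmid(q-1)(q^3+1)$, and by Bellaïche \cite{Be} in \emph{normal}
characteristic, that is, when $\mu\nmid q^3+1$. Adapting Taylor's method
\cite{Ta}, Bellaïche and Graftieaux \cite[Théorème~1]{BG} obtained a
congruence between $O(\psi)$ and $N$ of depth $\lceil n/2\rceil$, for
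$\mu$ outside a finite set independent of $v_0$. They obtained depth $n$
in normal characteristic, and suggested that a bound $n/2-O_\mu(1)$ should
hold at the excluded places \cite[\S5.4]{BG}. Sorensen \cite{So} used the
two maximal compact subgroups in place of $U_1,U_2$. His main lemma gives
the exponent $n-\val_\mu(q+1)$ for Steinberg forms of trivial weight, and
Flicker \cite{Fl} extended his work to other weights. For $n\ge2$ both
bounds are smaller than $n$ when $\mu\mid q+1$. This is the case for all
the level raising places constructed in \cite[Théorème~3]{BG}.

The factor $1/2$ in \cite{BG} comes from an estimate for the failure of
Ihara's lemma. We show that this failure is confined to Eisenstein
systems of eigenvalues, in the following explicit sense.

\begin{mainthm}\label{ihara}
Let $\mu$ be prime to $q$. For every split place $v\notin\Sigma_\mu$ and
every $j\ge1$, the operator $\cE_v$ annihilates the kernel of
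\[
U_1\oplus U_2\colon (M/\mu^jM)^2\longrightarrow M_B/\mu^jM_B.
\]
\end{mainthm}

Here $\ell=2$ is allowed, and nothing is assumed about residual Galois
representations. At \emph{split} places, Ihara's lemma is a conjecture of
Clozel, Harris and Taylor \cite{CHT}. Cases of it are proved by Yang
\cite{Ya} and by Boyer \cite{Bo}, who also computes depths of congruences
in that setting. Yang mentions the inert case as an expected application
of his method. Inert places are studied geometrically in \cite{LTXZZ},
for $\ell\nmid q^2-1$ and under hypotheses on the residual image.

The proof of Theorem~\ref{ihara} goes by restriction to
$\mathrm{SU}(2)$. A form responsible for a failure of Ihara's lemma
restricts to a quaternionic form killed by the Hecke operator at $v_0$,
and so do all its translates away from $v_0$. Fourier analysis on a
unipotent subgroup of $\GL_3$ then expresses this quaternionic form, up to
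an invertible operator, as the trace of another such form from an
arbitrarily deep Taylor--Wiles level. A dimension count shows that this
is impossible when the residual image is large. Finally, a large image
can be forced as soon as the original form is generic at one split place.

Several ingredients are borrowed. Producing forms with prescribed local
components by restriction to a subgroup goes back to Burger--Sarnak
\cite{BS} and Prasad \cite{Pr}. The Fourier analysis is that of Bernstein
and Zelevinsky \cite{BZ}. The dimension count is the one in the
Taylor--Wiles--Kisin method \cite{TW,Ki2}. From Khare and Wintenberger
\cite{KW} we take the use of twists to deal with $\ell=2$, and of local
conditions to force a large image.

Neither hypothesis of Theorem~\ref{main}(i) can simply be dropped. For
non-tempered endoscopic $\psi$ and almost all $\mu$, the depth is exactly
$\val_\mu(q^3+1)$, which can equal $n/2$ (\S\ref{nontemp}). There is also
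a tempered $\psi$ for which the depth at $\mu=2$ is less than $n$
(\S\ref{example}). At the finitely many $\mu$ with $e+t>0$ we determine
the depths only up to the error in (ii).

\section{Notation}

\subsection{Fields}
For a finite place $v$ of $F$ we write $\OO_v$, $\varpi_v$, $k_v$, $q_v$
for the integers of $F_v$, a uniformizer, the residue field and its
order. Unless another extension is named, \emph{split} and \emph{inert}
refer to $E/F$. The finite adeles of $F$ are denoted by $\Af$. We write
$\Gal_F$ for the absolute Galois group, and $\Gal_{F,S}$ for its largest
quotient unramified outside $S$. Put $k=\overline\F_\ell$, and let
$\breve\OO$ be the completed maximal unramified extension of $\OO$.

\subsection{Groups}
We realize $G$ as the unitary group of the form $\sum x_i\bar x_i$ on
$E^3$. Put $G_v=G(F_v)$ and $G^1=\ker(\det)$. The matrices
$\left(\begin{smallmatrix}x&y\\-\bar y&\bar x\end{smallmatrix}\right)$,
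$x,y\in E$, form a totally definite quaternion algebra $D$ over $F$, with
reduced norm $\nu=\det$. Its norm one group $H=\mathrm{SU}(2)$ is embedded
in the upper left corner of $G$. At a split place, the choice of a place
of $E$ identifies $H_v\subset G_v$ with $\SL_2(F_v)\subset\GL_3(F_v)$.

Groups act on functions by right translation. Strong approximation for
$G^1$ gives the following fact.
\begin{itemize}
\item[(SA)] If $u$ is split or inert, $G^1(F)G^1(F_u)$ is dense in
$G^1(\Af)$. Hence a smooth function on $G(F)\backslash G(\Af)$ which is
fixed by $G^1(F_u)$ is fixed by $G^1(\Af)$.
\end{itemize}

\subsection{Traces}
If $C'$ has finite index in a group $C$ and $x$ is fixed by $C'$, the
\emph{trace} of $x$ is $\Tr^C_{C'}x=\sum_{c\in C/C'}cx$.

\section{Local preliminaries}

\subsection{The inert place}\label{inert}
We recall some facts from \cite[\S3]{BG}. The group $G_{v_0}$ acts
transitively on the edges of its tree. It is generated by the stabilizers
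$K_{v_0}$ (hyperspecial) and $K'_{v_0}$ of the two ends of an edge. Their
intersection $B_{v_0}$ has index
\[
a=q^3+1\ \text{ in }K_{v_0},\qquad b=q+1\ \text{ in }K'_{v_0}.
\]
On $B_{v_0}$-fixed vectors, let $\tr$ and $\tr'$ be the traces to
$K_{v_0}$ and $K'_{v_0}$. Let $U$ be the restriction of $\tr'$ to
$K_{v_0}$-fixed vectors, and $U'$ that of $\tr$ to $K'_{v_0}$-fixed
vectors. The operator $T_{v_0}$ sums over the vertices at distance two,
and
\begin{equation}\label{rel}
U'U=T_{v_0}+a,\qquad U_1f=f,\qquad U_2f=Uf-f.
\end{equation}
The irreducible complex representations with a $B_{v_0}$-fixed vector but
no $K_{v_0}$-fixed vector are $\St$ and $\pi^s$. In both, the
$B_{v_0}$-fixed vectors form a line. This line is fixed by $K'_{v_0}$ for
$\pi^s$, but not for $\St$.

We choose the edge as follows. At $v_0$ the plane of the first two
coordinates is hyperbolic. It has a basis $\epsilon_1,\epsilon_2$ with
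Gram matrix
$\left(\begin{smallmatrix}0&\iota\\-\iota&0\end{smallmatrix}\right)$,
where $\iota$ is a unit of trace zero. In this basis
$H_{v_0}=\SL_2(F_{v_0})$ and $D_{v_0}=\mathrm M_2(F_{v_0})$. Let
$\epsilon_3$ be the third coordinate vector. Take for $K_{v_0}$ and
$K'_{v_0}$ the stabilizers of the lattices
$\langle\epsilon_1,\epsilon_2,\epsilon_3\rangle$ and
$\langle\varpi_{v_0}\epsilon_1,\epsilon_2,\epsilon_3\rangle$. With
$\alpha=\diag(\varpi_{v_0},1)$, we get
\[
K_{v_0}\cap H_{v_0}=\SL_2(\OO_{v_0}),\qquad
K'_{v_0}\cap H_{v_0}=\alpha\SL_2(\OO_{v_0})\alpha^{-1}.
\]
The intersection of these two groups has index $q+1=b$ in the second. If
$\kappa_0,\dots,\kappa_q$ are coset representatives, they therefore also
represent $K'_{v_0}/B_{v_0}$, and
\begin{equation}\label{UinH}
Uf=\sum_{i=0}^q\kappa_if,\qquad\kappa_i\in H_{v_0}.
\end{equation}

\subsection{Fourier analysis at a split place}\label{fourier}
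In the rest of this section $v\nmid\ell$ is split, and $W$ is a smooth
representation of $\GL_3(F_v)$ on an $\breve\OO$-module. Fix a character
$\tau\colon F_v\to\breve\OO^\times$ which is trivial on $\varpi_v\OO_v$
but not on $\OO_v$. Let $\mathrm N_3$ be the upper unitriangular group,
$\mathrm N_2=\mathrm N_3\cap H_v$, and
$V=\{u\in\mathrm N_3:u_{12}=0\}\simeq F_v^2$.

We call $W$ \emph{degenerate} if its twisted coinvariants for the
character $\tau(u_{12}+u_{23})$ of $\mathrm N_3$ vanish. The same then
holds for every non-degenerate character. Twisted coinvariants are exact,
so subrepresentations and extensions of degenerate representations are
degenerate.

By Fourier transform, $W$ is the module of compactly supported sections
of an $H_v$-equivariant sheaf on the dual group $\widehat V$. The stalk
at $\xi$ is the module of twisted coinvariants $W_{V,\xi}$ (\cite{BZ},
\cite[III.1]{Vi}). The kernel $W(V)$ of $W\to W_V$ consists of the
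sections supported away from $0$. Multiplying a section by the
characteristic function of a compact open set gives a linear combination
of its $V$-translates. As an $H_v$-space, $\widehat V$ is isomorphic to
$F_v^2$. The stabilizer in $H_v$ of $\xi_0(u)=\tau(u_{23})$ is
$\mathrm N_2$.

Let $H_0=\SL_2(\OO_v)$. Let $H_1\subset I_1\subset I\subset H_0$ be the
subgroups of matrices whose reduction is respectively trivial, upper
unitriangular and upper triangular. Thus $I/I_1=k_v^\times$.

\begin{lem}\label{cut}
Let $x\in W(V)$ be fixed by $H_0$, and let $W_x$ be the span of its
$V$-translates.

{\rm(i)} There is $y\in W_x$ fixed by $I_1$ with $\Tr^{H_0}_{I_1}y=x$.

{\rm(ii)} If $W$ is a $k$-vector space and $x\ne0$, then $W_x$ contains a
non-zero eigenvector of $I$ for every character
$\chi\colon I/I_1\to k^\times$.
\end{lem}
\begin{proof}
The set $\Omega=\bigcup_{j\in\Z}\varpi_v^j\bigl({}^t(1,0)+\varpi_v\OO_v^2\bigr)$
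is open and closed in $F_v^2-\{0\}$. It is stable under $I_1$, and its
translates by $H_0/I_1$ form a partition of $F_v^2-\{0\}$. The section
$y=1_\Omega x$ satisfies (i). The sections $cy=1_{c\Omega}x$, for
$c\in H_0/I_1$, lie in $W_x$ and have disjoint supports. They are non-zero
if $x$ is. Hence $\sum_{c\in I/I_1}\chi(c)^{-1}cy$ satisfies (ii).
\end{proof}

Let $T_{v,1},T_{v,2},T_{v,3}$ be the usual Hecke operators of
$\GL_3(F_v)$. Let $\Theta_v$ be the Hecke operator of $H_v$ attached to
$H_0\diag(\varpi_v,\varpi_v^{-1})H_0$.

\begin{lem}\label{push}
Suppose that $W$ is a $k$-vector space and $q_v\equiv1\pmod\ell$. Let
$f\in W$ be fixed by $\GL_3(\OO_v)$ and killed by powers of $T_{v,1}-3$,
$T_{v,2}-3$ and $T_{v,3}-1$. Then $(\Theta_v-2)^jf\in W(V)$ for large $j$.
\end{lem}
\begin{proof}
The image $\bar f$ of $f$ in $W_V$ is spherical for the Levi subgroup
$\GL_2\times\GL_1$, whose Hecke algebra is
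$k[X_1^{\pm1},X_2^{\pm1},X_3^{\pm1}]^{\mathfrak S_2}$. By the Iwasawa
decomposition, $f\mapsto\bar f$ is compatible with the Satake
homomorphism. Since $q_v=1$ in $k$, this homomorphism sends $T_{v,i}$ to
the $i$-th elementary symmetric function. So the annihilator of $\bar f$
has no zero other than $(1,1,1)$. The operator $\Theta_v-2$ acts on
$\bar f$ as $X_1/X_2+X_2/X_1-2$, which vanishes at that point. A power of
it therefore kills $\bar f$.
\end{proof}

Choose $\beta\in\mathrm M_2(k_v)$ with irreducible characteristic
polynomial. Define a character of $1+\varpi_v\mathrm M_2(\OO_v)$ by
$\tau_\beta(1+\varpi_vx)=\tau(\mathrm{trace}(\beta x))$. Since
$\beta_{21}\ne0$, it is non-trivial on $\mathrm N_2\cap H_1$.

\begin{lem}\label{cusp}
If $W$ is a $k$-vector space and is not degenerate, it contains a
non-zero $\tau_\beta$-eigenvector of $H_1$.
\end{lem}
\begin{proof}
Extend $\tau_\beta|_{\mathrm N_2\cap H_1}$ to a character of
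$\mathrm N_2$. The twisted coinvariants of $W_{V,\xi_0}$ for this
character are non-zero. As $\mathrm N_2\cap H_1$ has pro-order prime to
$\ell$, it has a non-zero $\tau_\beta$-eigenvector in $W_{V,\xi_0}$. The
sections supported on the compact open orbit $H_1\xi_0$ form the
representation $\mathrm{Ind}_{\mathrm N_2\cap H_1}^{H_1}W_{V,\xi_0}$.
Frobenius reciprocity concludes the proof.
\end{proof}

\subsection{The operator $\cE_v$}
This operator has coefficients in $\Z[1/q_v]$. It is invariant under the
involution $g\mapsto g^{-1}$, which inverts the $X_i$.

\begin{prop}\label{eis}
If $W$ is degenerate, $\cE_v$ kills $W^{\GL_3(\OO_v)}$.
\end{prop}
\begin{proof}
Let $\cI$ be the standard Iwahori subgroup of $\GL_3(F_v)$ and $\cI_1$
its pro-unipotent radical. Let $\vartheta$ be the character
$\tau(u_{12}+u_{23})$ of $\cI_1$.

First, a $\vartheta$-eigenvector $y\in W$ is zero. Indeed, it is fixed by
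$H_1$ and supported on the characters that agree with $\xi_0$ on
$V\cap\cI_1$. These form the orbit $H_1\xi_0$, so $y$ is determined by its
germ at $\xi_0$. The group $\mathrm N_2\cap\cI_1$ acts on this germ by a
non-trivial character of order prime to $\ell$. But $\mathrm N_2$ acts
trivially on $W_{V,\xi_0}$, because the coinvariants for all its
non-trivial characters vanish. So the germ is zero.

Next let $T_w$, $w\in\mathfrak S_3$, be the standard operators on $W^\cI$.
We claim that $\mathsf A=\sum_w(-q_v)^{-l(w)}T_w$ kills $W^\cI$. Let
$\mathbf N\subset\mathbf B\subset\mathbf G=\GL_3(k_v)$ be the upper
unitriangular and triangular groups, and $w_0$ the longest permutation. In
$\breve\OO[\mathbf G/\mathbf B]$ put
\[
y=\sum_{u\in\mathbf N}\vartheta(u)^{-1}uw_0\mathbf B,\qquad
y'=\sum_{u\in\mathbf N}uw_0y.
\]
For each maximal parabolic $\mathbf P\supset\mathbf B$, the stabilizer of
$w_0\mathbf P$ in $\mathbf N$ is a simple root subgroup. Hence $y$ and $y'$
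have image zero in $\breve\OO[\mathbf G/\mathbf P]$. Now $y'$ has a
constant coefficient $c_w$ on each Bruhat cell, and $c_1=q_v^3$. The
vanishing says that $c_w+q_vc_{ws}=0$ whenever $s$ is simple and $ws>w$.
Thus $c_w=q_v^3(-q_v)^{-l(w)}$. For $x\in W^\cI$, the equivariant map
$g\mathbf B\mapsto gx$ kills $y$ by the first step. It sends $y'$ to
$q_v^3\mathsf Ax$, and the claim follows.

It remains to make the usual Casselman--Shalika computation. In
Bernstein's presentation \cite{HKP}, the Iwahori--Hecke algebra over
$\Z[1/q_v]$ contains the Laurent polynomials in $X_1,X_2,X_3$. The
symmetric ones act on spherical vectors through the Satake isomorphism.
For spherical $f$ and a Laurent polynomial $P$, the Bernstein relation
gives $T_{s_i}Pf=\mathcal T_i(P)f$, where
\[
\mathcal T_i=q_v-\frac{X_i-q_vX_{i+1}}{X_i-X_{i+1}}\,(1-s_i).
\]
Write $\sum_w(-q_v)^{-l(w)}\mathcal T_w=\sum_w\gamma_ww$, with rational
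functions $\gamma_w$. This operator is right divisible by each
$q_v-\mathcal T_i$, so $\gamma_w=(-1)^{l(w)}\gamma_1$. Only
$\mathcal T_{w_0}$ contributes to $\gamma_{w_0}$, which gives
$\gamma_1=q_v^{-3}\prod_{i<j}(X_i-q_vX_j)/(X_i-X_j)$. Therefore
\[
0=\mathsf A\,X_1^2X_2f=q_v^{-3}\prod_{i<j}(X_i-q_vX_j)\,f.
\]
This product divides the Satake transform of $\cE_v$.
\end{proof}

\subsection{Two types for $\GL_2$}
We identify finite order characters with values in $k^\times$ with their
Teichmüller lifts.

\begin{lem}\label{types}
Let $\Pi$ be an irreducible smooth representation of $\GL_2(F_v)$ over
$\overline\Q_\ell$, corresponding to an $\ell$-adic representation
$\sigma$ of $\Gal_{F_v}$.

{\rm(i)} If $\Pi$ contains the character $\tau_\beta$ of $H_1$, the
reduction of $\sigma$ is irreducible.

{\rm(ii)} If $\Pi$ contains a character $\chi$ of $I/I_1$ of odd prime
order $p\ne\ell$, the reduction of $\sigma$ is reducible, and some inertia
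element acts on it with eigenvalues whose ratio has order $p$.
\end{lem}
\begin{proof}
In (i), the character extends to $1+\varpi_v\mathrm M_2(\OO_v)$, and $H_1$
is the kernel of the determinant on this group. So a twist of $\Pi$
contains the extended character, that is, an unramified simple stratum of
level one. By \cite[\S\S14, 20, 34]{BH}, $\sigma$ is induced from a
character of the unramified quadratic extension which differs from its
conjugate on wild inertia. As $v\nmid\ell$, the two characters remain
distinct after reduction.

In (ii), a twist of $\Pi$ likewise contains the character $\chi\otimes1$
of the Iwahori subgroup of $\GL_2(F_v)$. So $\Pi$ is a principal series,
induced from two characters whose ratio is $\chi^{\pm1}$ on
$\OO_v^\times$.
\end{proof}

\section{Generalities on congruences}\label{cong}

In this section $Y$ is a free $\OO$-module of finite rank. For a submodule
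$A$, put $A_L=A\otimes L_\mu$ and $A^\sat=A_L\cap Y$. If $A$ and $A'$ are
saturated and $A\cap A'=0$, their congruence module is
\begin{equation}\label{C}
\cC(A,A')=(A+A')^\sat/(A+A')\simeq\bigl(A_L\cap(Y+A'_L)\bigr)/A.
\end{equation}
Its depth is the largest exponent of a congruence between $A$ and $A'$
\cite[\S4.2]{BG}. If an endomorphism of $Y$ acts on $A$ and $A'$ by
scalars $z$ and $z'$, then \eqref{C} shows that $z-z'$ kills $\cC(A,A')$.

\subsection{Congruences with a kernel}

\begin{lem}\label{kernel}
Let $\partial\colon Y\to P$ be a map of free $\OO$-modules of finite rank.
Let $A_0\subset Y$ be a submodule on which $\partial$ is injective, and put
$A=A_0^\sat$. Let $P_0\subset P$ be a submodule containing $\partial A_0$
with finite index, and put $\cC=\cC(A,\ker\partial)$.

{\rm(i)} If $\mu^iA\subset A_0$ and $\mu^jP_0\subset\partial Y$, the depth
of $\cC$ is at least the depth of $P_0/\partial A_0$ minus $(i+j)$.

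{\rm(ii)} If $P_0$ is saturated, $\cC$ embeds in $P_0/\partial A$. If
moreover $A=A_0$ and $P_0\subset\partial Y$, then
$\cC\simeq P_0/\partial A_0$.
\end{lem}
\begin{proof}
The module $\cC$ is the torsion submodule of $\partial Y/\partial A$,
namely $(\partial Y\cap P_0^\sat)/\partial A$. This gives (ii). In (i), if
$\mu^c$ kills $\cC$, then $\mu^{c+j}P_0\subset\partial A$, and so
$\mu^{c+i+j}P_0\subset\partial A_0$.
\end{proof}

\section{Quaternionic forms}

\subsection{Spaces of forms and Galois representations}\label{quat}
Put $D_f=D\otimes_F\Af$. For a compact open subgroup $C=\prod C_v$ of
$D_f^\times$, let $\cF(C,R)$ be the module of $R$-valued functions on the
finite set $D^\times\backslash D_f^\times/C$. Its formation commutes with
change of the ring $R$. Where $C_v\simeq\GL_2(\OO_v)$ we have the usual
Hecke operators $\sT_v$ and $\sS_v$. We always assume that
$C_{v_0}=\GL_2(\OO_{v_0})$.

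We use the following results.

(a) Let $\Pi$ be an infinite-dimensional automorphic representation of
$D^\times$ contributing to $\cF(C,\overline\Q_\ell)$. It has a totally odd
Galois representation
$\sigma_\Pi\colon\Gal_F\to\GL_2(\overline\Q_\ell)$, compatible with the
local Langlands correspondence at all finite places. At unramified places
$v\nmid\ell$, Frobenius has trace $\sT_v$ and determinant $q_v\sS_v$. Above
$\ell$, $\sigma_\Pi$ is potentially semistable with Hodge--Tate weights
$0,1$ \cite{Ca1,Ta,Sk}.

(b) Consider the universal lifting ring of a two-dimensional mod $\ell$
representation of $\Gal_{F_v}$. If $v\nmid\ell$ is finite, its generic
fibre has dimension $4$ \cite[Theorem 2.1.6]{Ge}. If $v\mid\ell$, the
potentially semistable points with weights $0,1$ and a given inertial type
form a closed subset of the generic fibre, of dimension at most
$4+[F_v:\Q_\ell]$ \cite[Theorem 3.3.4]{Ki1}. In both cases fixing the
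determinant lowers the bound by one, since each component is stable under
unramified twists. If $v$ is real, the odd points form a closed subset of
dimension at most $2$.

\subsection{From $H$ to $D^\times$}\label{extend}
Call $C$ \emph{adapted} if $F^\times\cap\nu(C)=(F^\times\cap C)^2$. An open
subgroup of an adapted $C$ which contains $F^\times\cap C$ is adapted.

Given any $C^0$, the group $(F^\times\cap C^0)^2$ has finite index in the
units of $F$. By Chevalley's theorem \cite{Ch}, it contains all units
congruent to $1$ modulo some ideal $\mathfrak f$, which can be chosen prime
to any given finite set of places. Then
\begin{equation}\label{chev}
C=\{c\in C^0:\nu(c)\equiv1\bmod\mathfrak f\}
\end{equation}
is adapted, and $C\cap H(\Af)=C^0\cap H(\Af)$.

Write $C_H=C\cap H(\Af)$. The set $D^\times H(\Af)C$ is a subgroup of
$D_f^\times$ which depends only on $\nu(C)$.

\begin{lem}\label{ext}
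Let $C$ be adapted, and let $\phi$ be a $k$-valued function on
$H(F)\backslash H(\Af)/C_H$.

{\rm(i)} $\phi$ has a unique extension $\phi^C\in\cF(C,k)$ supported on
$D^\times H(\Af)C$.

{\rm(ii)} The map $\phi\mapsto\phi^C$ commutes with the elements of
$H(\Af)$ that normalize $C$. At a split place with $C_v=\GL_2(\OO_v)$, it
carries $\Theta_v$ to $\sT_v^2\sS_v^{-1}-q_v-1$.

{\rm(iii)} If $C'\subset C$ contains $F^\times\cap C$ and
$\phi=\Tr^{C_H}_{C'_H}\phi'$, then $\phi^C=\Tr^C_{C'}\phi'^{\,C'}$.

{\rm(iv)} If $\sum_i\kappa_i\phi=0$, with $\kappa_i$ as in \eqref{UinH},
then $\sT_{v_0}\phi^C=0$.
\end{lem}
\begin{proof}
Suppose that $x'=\gamma xc$ with $x,x'\in H(\Af)$, $\gamma\in D^\times$ and
$c\in C$. Then $\nu(\gamma)=\varepsilon^2$ for some
$\varepsilon\in F^\times\cap C$. So
$x'=(\gamma\varepsilon^{-1})x(\varepsilon c)\in H(F)xC_H$, which proves
(i).

Translation by $H(\Af)$ preserves the condition on the support. So (ii)
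follows from uniqueness, once we note that representatives for the cosets
defining $\Theta_v$ also represent those in
$C_v\diag(\varpi_v,\varpi_v^{-1})C_v$.

For (iii), let $x\in H(\Af)$ and $c\in C$. If $xc\in D^\times H(\Af)C'$,
then $\nu(c)$ lies in $(F^\times\cap\nu(C))\nu(C')=\nu(C')$, so
$c\in C_HC'$. Hence the two sides agree on $H(\Af)$, and uniqueness
applies.

For (iv), put $C'=\alpha C\alpha^{-1}$. The $\kappa_i$ represent
$C'/(C\cap C')$. So $\sum\kappa_i\phi^C$ is fixed by $C'$, and equals
$\alpha\,\sS_{v_0}^{-1}\sT_{v_0}\phi^C$. It is supported on
$D^\times H(\Af)C'$ and vanishes on $H(\Af)$. Hence it is zero.
\end{proof}

\subsection{Taylor--Wiles places}\label{tw}
Fix $C$ and a finite set $S$ of places of $F$. We require that $S$ contain
$v_0$, the places above $\ell\infty$ and those where
$C_v\not\simeq\GL_2(\OO_v)$, and that the ring $\OO_{F,S}$ of $S$-integers
be principal. Put $s=|S|$.

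Let $\fn$ be a system of eigenvalues of the $\sT_v,\sS_v$ ($v\notin S$) on
$\cF(C,k)$, and $\bar\sigma$ its Galois representation. Until the end of
this section we assume the following.
\begin{itemize}
\item[($*$)] There is a finite Galois extension $F'/F$ with
$\bar\sigma(\Gal_{F'})=\SL_2(\F_0)$, where $\F_0\subset k$ is a finite
field with more than $9$ elements.
\end{itemize}
Choose a finite field $\F\supset\F_0$ over which $\bar\sigma$ is defined.
Let $\ad=\mathrm M_2(\F)$, with the adjoint action. It is self-dual for
every $\ell$. Fix an integer $r\ge1$ with
$r\ge\dim H^1(\Gal_{F,S},\ad(1))$.

For a power $\omega>1$ of $\ell$, let $F_\omega$ be obtained from $F'$ by
adjoining all $\omega$-th roots of all elements of $\OO_{F,S}^\times$. It
is Galois over $F$ and solvable over $F'$. Since $\SL_2(\F_0)$ is perfect,
it is still the image of $\Gal_{F_\omega}$.

\begin{lem}\label{primes}
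For each $\omega$ there is a set $Q$ of $r$ places outside $S$ with the
following properties.

{\rm(i)} Each $v\in Q$ splits completely in $F_\omega$, and
$\bar\sigma(\Frob_v)$ has distinct eigenvalues.

{\rm(ii)} Let $R_Q^\square$ classify the deformations of
$\bar\sigma|_{\Gal_{F,S\cup Q}}$ with a framing at each place of $S$, with
no local condition and no condition on the determinant. It is
topologically generated by $2r+s-1$ elements over the completed tensor
product of the universal lifting rings $R_v^\square$, $v\in S$.

{\rm(iii)} There is a surjection
$\chi_Q\colon\Gal_{F,S\cup Q}\to\Gamma=(\Z/\omega)^r$ which is trivial on
the decomposition groups at $S$.
\end{lem}
\begin{proof}
Let $Z\subset H^1(\Gal_{F,S},\ad(1))$ be the image of
$H^1(\Gal_{F,S},\F(1))$ under the inclusion of the scalar matrices. By
Kummer theory $\dim Z\le s-1+\varepsilon$, where
$\varepsilon=h^0(\Gal_F,\F(1))=h^0(\Gal_F,\ad(1))$.

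Let $x$ be a cocycle whose class is not in $Z$. The invariants of
$\Gal_{F_\omega}$ in $\ad(1)$ are the scalars. So by inflation and
restriction, the class of $x$ is non-zero on $\Gal_{F_\omega}$. We have
$H^1(\SL_2(\F_0),\ad)=0$, by \cite[Lemma 2.48]{DDT} for odd $\ell$ and
\cite[Lemma 42]{Di} for $\ell=2$. Hence $x$ restricts to a non-zero
homomorphism on $\Gal_{F_\omega}\cap\ker\bar\sigma$. Its image is stable
under conjugation by $\SL_2(\F_0)$, so it contains a matrix with a
non-zero diagonal entry.

Choose $\gamma\in\Gal_{F_\omega}$ with $\bar\sigma(\gamma)$ diagonal and not
scalar. Then $(\gamma-1)\ad(1)$ consists of the matrices with zero
diagonal. After multiplying $\gamma$ by an element of
$\Gal_{F_\omega}\cap\ker\bar\sigma$, we have
$x(\gamma)\notin(\gamma-1)\ad(1)$. Chebotarev's theorem gives infinitely
many places which satisfy (i) and at which the class of $x$ is non-zero.
Repeating this, and adding further places if necessary, we find $r$ places
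satisfying (i) such that
\[
H_Q^\perp=\ker\Bigl(H^1(\Gal_{F,S},\ad(1))\to
\prod_{v\in Q}H^1(F_v,\ad(1))\Bigr)\subset Z.
\]

Let $H_Q\subset H^1(\Gal_{F,S\cup Q},\ad)$ be the subspace of classes
which are trivial at every place of $S$. The relative tangent space in
(ii) consists of cocycles with a trivialization at each place of $S$,
modulo the free action of $\ad$. Its dimension is
\[
\dim H_Q+\sum_{v\in S}h^0(F_v,\ad)-h^0(\Gal_F,\ad).
\]
By the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}, this equals
\[
\dim H_Q^\perp-\varepsilon+
\sum_{v\in Q}\bigl(h^1(F_v,\ad)-h^0(F_v,\ad)\bigr).
\]
Each term of the last sum is $h^0(F_v,\ad(1))=2$. This proves (ii).

Since $\OO_{F,S}$ is principal, class field theory identifies
$(\prod_{v\in Q}k_v^\times)/\OO_{F,S}^\times$ with the Galois group of an
extension which is unramified outside $Q$ and completely split at $S$. By
(i), $\omega$ divides each $q_v-1$, and the $S$-units are $\omega$-th
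powers in each $k_v^\times$. This proves (iii).
\end{proof}

\subsection{The kernel of $\sT_{v_0}$}
For such a set $Q$, put $\Delta_v=k_v^\times/(k_v^\times)^\omega$ and
$\Delta=\prod_{v\in Q}\Delta_v$. Let $C_0(Q)\subset C$ be the subgroup of
elements that are upper triangular modulo each $v\in Q$. Let $C_1(Q)$ be
the kernel of the map $C_0(Q)\to\Delta$ given by the ratios of the diagonal
entries. It contains $C\cap\Af^\times$. A subscript $\fn$ denotes the
generalized eigenspace, or the localization, for the operators outside
$S\cup Q$. At level $C$ this does not depend on $Q$, by Chebotarev's
theorem.

\begin{prop}\label{tracezero}
Let $\omega$ be large enough, and let $Q$ be as in Lemma~\ref{primes}. If
$\Phi\in\cF(C_1(Q),k)_\fn$ satisfies $\sT_{v_0}\Phi=0$, then
$\Tr^C_{C_1(Q)}\Phi=0$.
\end{prop}
\begin{proof}
Suppose that such a $\Phi$ has non-zero trace. We will bound $\omega$. All
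implied constants are independent of $\omega$, $Q$ and $\Phi$.

\emph{The Hecke algebra.} Let $\mathbb W$ be the ring of Witt vectors of
$\F$. Let $\TT$ be the $\mathbb W$-algebra generated by the $\sT_v,\sS_v$
($v\notin S\cup Q$) acting on $\cF(C_1(Q),\mathbb W)_\fn$. It is local,
reduced, finite and flat, and we write $\fn$ also for its maximal ideal.
Since $\bar\sigma$ is absolutely irreducible, the representations $\Pi$
that contribute are infinite-dimensional, and the $\sigma_\Pi$ come from a
deformation $\sigma_Q\colon\Gal_{F,S\cup Q}\to\GL_2(\TT)$ \cite{Ca2}. It is
unramified at $v_0$, and the trace of $\Frob_{v_0}$ is $\sT_{v_0}$. In
particular $\sT_{v_0}\in\TT$. If $o$ is the order of
$F^\times\backslash\Af^\times/(C\cap\Af^\times)$, then $\sS_v^o=1$.

Let $v\in Q$. Each $\Pi_v$ is a subquotient of a tame principal series. It
is not special, because $q_v\equiv1\pmod\ell$ and $\bar\sigma(\Frob_v)$ has
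distinct eigenvalues. So it is a principal series, with unramified central
character. This has two consequences.

First, if $\delta_v$ generates $\Delta_v$, then $\delta_v+\delta_v^{-1}$
acts as the trace of $\sigma_Q$ on a corresponding inertia element. So it
belongs to $\TT$.

Second, $\cF(C_0(Q),\F)_\fn$ has dimension $d_0=2^r\dim\cF(C,\F)_\fn$, and
is therefore killed by $\fn^{d_0}$. This space is the part of
$\cF(C_1(Q),\F)_\fn$ killed by the augmentation ideal $\mathfrak a$ of
$\F[\Delta]$. Filter $\cF(C_1(Q),\F)_\fn$ by the kernels of the powers of
$\mathfrak a$. Each graded piece embeds in a sum of copies of the first,
and $\mathfrak a^{r\omega}=0$. Hence $\fn^{d_0r\omega}$ kills
$\cF(C_1(Q),\F)_\fn$.

\emph{A lower bound.} As the trace of $\Phi$ is non-zero,
$\sum_{\delta\in\Delta}\delta\Phi\ne0$. The element $\sum\delta$ spans the
socle of $k[\Delta]$, so $k[\Delta]\Phi$ has dimension $\omega^r$. Moreover
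$k[\Delta]$ is generated by $2^r$ elements as a module over the subalgebra
generated by the $\delta_v+\delta_v^{-1}$. Hence the $\F$-algebra
$\overline\TT=\TT/\mathrm{Ann}(\Phi)$ has dimension at least
$2^{-r}\omega^r$. Put
\[
\cB=\overline\TT[\Gamma][z_1,\dots,z_{4s-1}]/
(z_1^\omega,\dots,z_{4s-1}^\omega).
\]
This local ring has dimension $\gg\omega^{2r+4s-1}$ over $\F$, and its
maximal ideal is nilpotent of order $O(\omega)$.

The ring $R_Q^\square$ is a power series ring in $4s-1$ variables over the
unframed deformation ring. So the deformation $\sigma_Q\otimes\chi_Q$
defines maps
\[
R_Q^\square\longrightarrow\TT[\Gamma][[z_1,\dots,z_{4s-1}]]
\longrightarrow\cB.
\]
Let $\cB'$ be the image of the composite. It contains the $z_i$, and the
elements $\chi_Q(\Frob_v)\sT_v$ and $\chi_Q(\Frob_v)^2\sS_v$ for
$v\notin S\cup Q$. Thus $\cB$ is generated by $\Gamma$ over $\cB'$, and
$\cB'$ contains the $2o$-th powers in $\Gamma$. So $\cB$ is generated by at
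most $(2o)^r$ elements as a $\cB'$-module, and
\begin{equation}\label{lower}
\dim_\F\cB'\gg\omega^{2r+4s-1}.
\end{equation}

\emph{An upper bound.} Let $v\in S$, $v\ne v_0$. The ring
$\TT[\Gamma][[z_1,\dots,z_{4s-1}]]$ is reduced and flat. Since $\chi_Q$ is
trivial at $v$, each of its $\overline\Q_\ell$-points gives a conjugate of
some $\sigma_\Pi|_{\Gal_{F_v}}$. The determinants of these representations,
and their inertial types if $v\mid\ell$, lie in finite sets which depend
only on $C$. We apply \S\ref{quat}(b), take the Zariski closure of the
corresponding points, and reduce modulo $\ell$. This shows that
$R_v^\square\to\cB$ factors through an $\F$-algebra quotient
$\overline R_v$, independent of $\omega$ and $Q$, whose Krull dimension is
at most
\[
3\ \ (v\nmid\ell\infty),\qquad 3+[F_v:\Q_\ell]\ \ (v\mid\ell),\qquad
2\ \ (v\mid\infty).
\]
At $v_0$ the lifting to $\cB$ is unramified. Its Frobenius matrix $X$
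satisfies $(\det X)^o=q^o$. It also has \emph{trace zero}, because
$\sT_{v_0}\Phi=0$. These conditions define an $\F$-algebra quotient
$\overline R_{v_0}$ of $R_{v_0}^\square$ of dimension at most $2$.

Since $F$ is totally real, these bounds add up to $3s-1$. By
Lemma~\ref{primes}(ii), $\cB'$ is a quotient of a power series ring in
$2r+s-1$ variables over $\widehat\bigotimes_{v\in S}\overline R_v$. This
is a fixed noetherian local ring of dimension at most $2r+4s-2$. The kernel
contains a power of its maximal ideal with exponent $O(\omega)$. Its
Hilbert--Samuel polynomial gives
\[
\dim_\F\cB'\ll\omega^{2r+4s-2}.
\]
Together with \eqref{lower}, this bounds $\omega$.
\end{proof}

\section{Ihara's lemma}

\subsection{The kernel of $U$}
For an $\breve\OO$-module $R$, let $\cA(R)$ be the module of smooth
functions $G(F)\backslash G(\Af)\to R$. Put
\[
\cK=\{f\in\cA(k)^{K_{v_0}}:Uf=0\}.
\]
It is stable under translation by adelic elements that are trivial at
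$v_0$.

\begin{thm}\label{degenerate}
For every split place $v_1\nmid\ell$, the representation of $G_{v_1}$ on
$\cK$ is degenerate.
\end{thm}

The proof occupies the rest of this subsection. Suppose that $\cK$ is not
degenerate at $v_1$. By Lemma~\ref{cusp} it contains a
$\tau_\beta$-eigenvector $f_0\ne0$ of the subgroup $H_1\subset H_{v_1}$.

\subsubsection{Auxiliary places}
Choose a split place $u_0\ne v_1$. Let $S_0$ be a finite set containing
$u_0,v_0,v_1$, the places above $\ell\infty$ and those ramified in $E$. We
take it so large that, for $v\notin S_0$, the form $f_0$ is fixed by
$G(\OO_v)$, and $H(\OO_v)$ is the norm one group of an order of $D_v$
isomorphic to $\mathrm M_2(\OO_v)$. Let $E_1,\dots,E_g$ be the quadratic
extensions of $F$, other than $E$, that are unramified outside $S_0$.
Enlarging $S_0$, we may assume $g\ge1$.

Only finitely many systems of Hecke eigenvalues occur in $\cA(k)$ at the
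level of $f_0$, and they lift to characteristic zero. Each therefore has a
three-dimensional representation of $\Gal_E$ over $k$ whose Frobenius
eigenvalues are the Satake parameters at almost all places (\cite{BR}; see
\cite[\S6.3]{BG}). Let $F_1\supset E(\zeta_\ell)$ be a finite Galois
extension of $F$ which trivializes all of them. Then $f_0$ satisfies the
hypotheses of Lemma~\ref{push} at almost every place that splits
completely in $F_1$.

Choose a prime $p>\max(11,\ell,[F_1:F])$, unramified in
$EE_1\cdots E_g$. The extension $E(\zeta_p)/E$ is totally ramified above
$p$, so $E(\zeta_p)$ contains no $E_i$. We can therefore choose distinct
places $u_1,\dots,u_g\notin S_0$ such that $u_i$ splits completely in
$E(\zeta_p)$ and is inert in $E_i$. Let $\chi_i$ be a character of
$k_{u_i}^\times$ of order $p$. Put $S_1=S_0\cup\{u_1,\dots,u_g\}$.

\subsubsection{A non-zero restriction}
We construct non-zero forms $f_1,\dots,f_g\in\cK$ such that $f_i$ is a
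combination of $G_{u_i}$-translates of $f_{i-1}$, and is a
$\chi_i$-eigenvector of $I\subset H_{u_i}$. Each $f_i$ then retains the
properties of $f_{i-1}$ at the other places.

Suppose $f_{i-1}$ constructed. It is fixed by $\GL_3(\OO_{u_i})$. If it
were also fixed by $V\subset G_{u_i}$, it would be fixed by
$\SL_3(F_{u_i})$, hence by $G^1(\Af)$ by (SA). This is impossible, since
$\tau_\beta$ is non-trivial on $H_1$. So $f_{i-1}$ differs from its average
over the subgroup $\varpi_{u_i}^{-j}\OO_{u_i}^2$ of $V$, for some $j$. The
difference is a non-zero element of $\cK(V)$ fixed by $\SL_2(\OO_{u_i})$.
Lemma~\ref{cut}(ii) now gives $f_i$.

Write a point at which $f_g$ does not vanish as $xz$, with $x\in G^1(\Af)$
and $z=\diag(1,1,*)\in G(\Af)$. The element $z$ commutes with $H(\Af)$, and
$z_{v_0}\in K_{v_0}$. So $zf_g$ lies in $\cK$ and has the same
transformation properties under $H(\Af)$ as $f_g$. It is not identically
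zero on $G^1(\Af)$. By (SA), some $G^1(F_{u_0})$-translate $f$ of $zf_g$
satisfies $f(1)\ne0$.

We have obtained $f\in\cK$ whose restriction $\phi$ to $H(\Af)$ is
non-zero. This restriction is spherical at $v_0$ and outside $S_1$, and is
an eigenvector for $\tau_\beta$ at $v_1$ and for $\chi_i$ at $u_i$. Only
finitely many places have been modified in passing from $f_0$ to $f$. So
$f$ still satisfies the hypotheses of Lemma~\ref{push} at all but finitely
many of the places that split completely in $F_1$.

Choose $C^0\subset D_f^\times$ such that $C^0_H$ fixes $\phi$. Take it
maximal at $v_0$ and outside $S_1$, and a principal congruence subgroup at
$v_1,u_1,\dots,u_g$. Define $C$ by \eqref{chev}, with $\mathfrak f$ prime to
$S_1$. Let $S\supset S_1$ be as in \S\ref{tw}, and large enough to contain
the finitely many exceptions just mentioned. Choose a system $\fn$ for
which the component $(\phi^C)_\fn$ is non-zero.

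\subsubsection{The residual image is large}
By Lemma~\ref{ext}(ii), $(\phi^C)_\fn$ is an eigenvector for the character
$\tau_\beta\prod\chi_i$. This character has order prime to $\ell$. Its
eigenspace is thus cut out by an idempotent in the space of functions on a
quotient of $D^\times\backslash D_f^\times/C$, and so lifts to
characteristic zero. Hence $\bar\sigma$ is the reduction of $\sigma_\Pi$ for
some $\Pi$ of level $C$ containing this character. Such a $\Pi$ is
infinite-dimensional, since $H(\Af)$ acts non-trivially on it.

By Lemma~\ref{types}, $\bar\sigma$ is irreducible at $v_1$, and its
projective image contains an element of order $p$. Outside $S_1$ each
$\Pi_v$ has a vector fixed by $\SL_2(\OO_v)$, so it is a twist of an
unramified representation. The projective representation is therefore
unramified outside $S_1$.

Suppose that the projective image normalizes a torus. It is not contained
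in the torus, so it defines a quadratic extension $E'/F$. An inertia element
at $u_i$ of projective order $p$ lies in the torus. Its only fixed points on
the projective line are the two fixed points of the torus. The decomposition
group at $u_i$ acts reducibly, so it fixes one of these two points, and
hence lies in the torus. Thus every $u_i$ splits in $E'$. It follows that
$E'$ is unramified outside $S_0$ and differs from every $E_i$, so $E'=E$.
But $v_1$ splits in $E$, which contradicts irreducibility at $v_1$.

By Dickson's classification, and since $p>5$, the projective image is
conjugate to $\mathrm{PSL}_2(\F_0)$ or $\mathrm{PGL}_2(\F_0)$ for a finite
field $\F_0\subset k$. Here $|\F_0|\ge p-1>9$. The group
$\mathrm{PSL}_2(\F_0)$ is simple, of order greater than $[F_1:F]$. So it is
contained in the projective image of $\Gal_{F_1}$. The commutator subgroup
of $\bar\sigma(\Gal_{F_1})$ is then $\SL_2(\F_0)$. Its inverse image in
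$\Gal_{F_1}$ defines a field $F'\supset F_1$ for which ($*$) holds.

\subsubsection{End of the proof}
Take $\omega$ and $Q$ as in Proposition~\ref{tracezero}. The places of $Q$
lie outside $S$ and split completely in $F_1$. By Lemma~\ref{push}, for
large $j$ the form
\[
x=\prod_{v\in Q}(\Theta_v-2)^jf
\]
lies in $\cK(V)$ at every $v\in Q$. Apply Lemma~\ref{cut}(i) at each of
these places in turn, and then take the trace from $I_1$ to
$C_1(Q)\cap H_v$. We obtain $y\in\cK$, fixed by $C_1(Q)_H$, whose trace to
$C_H$ is $x$.

Let $\Phi\in\cF(C_1(Q),k)$ be the extension of $y|_{H(\Af)}$. Since $Uy=0$,
\eqref{UinH} and Lemma~\ref{ext}(iv) give $\sT_{v_0}\Phi=0$. By
Lemma~\ref{ext}(ii) and (iii),
\[
\Tr^C_{C_1(Q)}\Phi=\prod_{v\in Q}(\sT_v^2\sS_v^{-1}-4)^j\,\phi^C.
\]
Each $\bar\sigma(\Frob_v)$, $v\in Q$, has distinct eigenvalues, so the
operator on the right is invertible on $\cF(C,k)_\fn$. Thus $\Phi_\fn$ is
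killed by $\sT_{v_0}$ and has non-zero trace. This contradicts
Proposition~\ref{tracezero}, and proves Theorem~\ref{degenerate}.\qed

\subsection{Integral forms}\label{forms}
The group $K$ acts continuously on the $L_\mu$-model of
$J^*\otimes\rho^*$, through $J^*$ at the places of $\Sigma$ and through
$\rho^*$ at the places above $\ell$. Fix any stable $\OO$-lattice
$\Lambda$. For an $\OO$-module $R$ with a continuous action of
$\prod_{v\in\Sigma_\mu}K_v$, put
\[
M(R)=\{f\colon G(F)\backslash G(\Af)\to R\ :\
f(xc)=c^{-1}f(x)\text{ for }c\in K\}.
\]
Let $K'$ be obtained from $K$ by replacing $K_{v_0}$ with $K'_{v_0}$.
Define $M'(R)$ and $M_B(R)$ in the same way for $K'$ and $B$. Then $M(R)$
and $M'(R)$ are submodules of $M_B(R)$. We omit $R$ when $R=\Lambda$. For
the places $\mu$ considered in \cite[\S5.2]{BG} and the lattices chosen
there, these modules are the integral models of that paper, through the
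substitution $f(x)\mapsto\rho^*_\mu(x)^{-1}f(x)$.

\subsection{Proof of Theorem~\ref{ihara}}
The module $M/\mu^jM$ embeds in $M(\Lambda/\mu^j\Lambda)$. In view of
\eqref{rel}, Theorem~\ref{ihara} is contained in the following statement.

\begin{prop}\label{inj}
Let $R$ be a torsion $\OO$-module with a smooth action of
$\prod_{u\in\Sigma_\mu}K_u$, and let $v\notin\Sigma_\mu$ be split. Then
$\cE_v$ kills $M(R)\cap M'(R)$. It also kills every pair
$(f_1,f_2)\in M(R)^2$ with $f_1+Uf_2=0$.
\end{prop}
\begin{proof}
After conjugating $K$, we may suppose that $K_v=\GL_3(\OO_v)$ and that the
groups at $v_0$ are those of \S\ref{inert}. The forms in question are smooth
functions taking finitely many values. So after extending scalars they
belong to $\cA(R_0)$, for an $\breve\OO$-module $R_0$ of finite length. Put
\[
\mathcal P(R_0)=\{(f_1,f_2)\in(\cA(R_0)^{K_{v_0}})^2:f_1+Uf_2=0\}.
\]
The groups $K_{v_0}$ and $K'_{v_0}$ generate $G_{v_0}$. So by
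Proposition~\ref{eis}, it is enough to show that $\cA(R_0)^{G_{v_0}}$ and
$\mathcal P(R_0)$ are degenerate at $v$.

The first is degenerate because $\SL_3(F_v)$ acts trivially on it, by (SA).
The functor $\mathcal P$ is left exact, so for the second we may suppose
$R_0=k$. Projection to $f_1$ gives an exact sequence
\[
0\to\cK\to\mathcal P(k)\to\cA(k)^{G_{v_0}},
\]
and Theorem~\ref{degenerate} applies.
\end{proof}

\section{Raising the level}

\subsection{New forms as kernels}
Consider the three maps
\begin{align*}
\partial^{\new}&=(\tr,U'\tr')\colon M_B\to M^2,\\
\partial^{\St}&=(\tr,\tr')\colon M_B\to M\oplus M',\\
\partial^s&=U'\colon M'\to M.
\end{align*}
They are adjoint to $(f_1,f_2)\mapsto f_1+Uf_2$, to $(f,f')\mapsto f+f'$
and to $U$ respectively. The new forms are the forms orthogonal to the old
ones, so $N=\ker\partial^{\new}$. The other two kernels are contained in
$N$. By the description of $\St$ and $\pi^s$ in \S\ref{inert},
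\[
N^{\St}=\ker\partial^{\St},\qquad N^s=\ker\partial^s.
\]

\begin{lem}\label{surj}
For every split $v\notin\Sigma_\mu$, the cokernels of $\partial^{\new}$,
$\partial^{\St}$ and $\partial^s$ are killed by $\mu^t\cE_v$.
\end{lem}
\begin{proof}
Choose a place $u\notin\Sigma_\mu\cup\{v,v_0\}$ and replace $K_u$ by a
torsion-free open subgroup. At the smaller levels so obtained, all
stabilizers in $G(F)$ are trivial. Summation over double cosets then puts
the forms with values in $\Lambda$ in perfect duality with the forms with
values in $R=\mathrm{Hom}_\OO(\Lambda,L_\mu/\OO)$. Traces are adjoint to
inclusions, and $\cE_v$ is self-adjoint. By Proposition~\ref{inj}, $\cE_v$
kills the kernels of the three adjoint maps. So it kills the three
cokernels at the smaller levels.

The trace at $u$ commutes with all these maps. It remains to see that its
images in $M$ and $M'$ contain $\mu^tM$ and $\mu^tM'$. Evaluation at double
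coset representatives $x$ identifies $M$ with
$\bigoplus_x\Lambda^{\Gamma_x}$, where $\Gamma_x=x^{-1}G(F)x\cap K$. The
image of the trace is $\bigoplus_x(\sum_{\gamma\in\Gamma_x}\gamma)\Lambda$.
This contains $\mu^tM$, because $\val_\mu|\Gamma_x|\le t$. The same argument
applies to $M'$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
Put
\[
\theta=\lambda+a,\qquad\eta=\theta-ab=\lambda-qa,
\]
so that $m=\val_\mu\theta$ and $n=\val_\mu\eta$. By \eqref{rel}, $U'U$ acts
on $M_\psi$ by $\theta$. Choose a split place $v\notin\Sigma_\mu$ with
$\val_\mu\psi(\cE_v)=e$. Proposition~\ref{inj}, applied to
$R=\Lambda_L/\Lambda$, gives
\begin{equation}\label{bounded}
f_1,f_2\in(M_\psi)_L,\quad f_1+Uf_2\in M_B
\quad\Longrightarrow\quad f_1,f_2\in\mu^{-e}M_\psi.
\end{equation}
In particular $(f_1,f_2)\mapsto f_1+Uf_2$ is injective on $M_\psi^2$.
Moreover, for $A_0=M_\psi\oplus UM_\psi$ and for $A_0=UM_\psi$, the quotient
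$A_0^\sat/A_0$ is killed by $\mu^e$. In the first case
$A_0^\sat=O(\psi)$.

We apply Lemma~\ref{kernel} to the following data. The last column gives
the matrix of $\partial\colon A_0\to P_0$, where $UM_\psi$ is identified
with $M_\psi$ through $U$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\partial&A_0&P_0&\text{matrix}\\ \hline
\partial^{\St}&M_\psi\oplus UM_\psi&M_\psi\oplus UM_\psi&
\left(\begin{smallmatrix}a&\theta\\1&b\end{smallmatrix}\right)\\
\partial^{s}&UM_\psi&M_\psi&\theta\\
\partial^{\new}&M_\psi\oplus UM_\psi&M_\psi^2&
\left(\begin{smallmatrix}a&\theta\\\theta&b\theta\end{smallmatrix}\right)
\end{array}
\]
The determinants are $-\eta$, $\theta$ and $-\theta\eta$. No non-zero form is
both old and new, so the last matrix is injective. Hence $m$ and $n$ are
finite, and all three matrices are injective. The entries of the first
generate $\OO$, and those of the last generate $\mu^h$. The three modules
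$P_0/\partial A_0$ are therefore
\[
(\OO/\mu^n)^d,\qquad(\OO/\mu^m)^d,\qquad
(\OO/\mu^h\oplus\OO/\mu^{n+m-h})^d.
\]
By Lemma~\ref{surj}, in each case $\mu^{e+t}P_0$ lies in the image of
$\partial$.

\subsubsection{Proof of {\rm(ii)}}
The lower bounds follow from Lemma~\ref{kernel}(i), with $i=e$ and $j=e+t$.
For $N^s$ we also use the inclusion
\begin{equation}\label{incl}
\cC((UM_\psi)^\sat,N^s)\subset\cC(O(\psi),N^s)
\end{equation}
given by \eqref{C}. The left side may be computed in $M'$, which is
saturated in $M_B$.

The upper bound for $N$ follows from Lemma~\ref{kernel}(ii). For the other
two, consider the endomorphism $(\tr-a)(\tr'-b)+\tr'\circ\tr$ of $M_B$. It
acts as $U'U$ on $M$ and as $UU'$ on $M'$. So it acts by $\theta$ on
$O(\psi)$, by $0$ on $N^s$ and by $ab$ on $N^{\St}$. Hence $\theta$ kills
$\cC(O(\psi),N^s)$, and $\eta$ kills $\cC(O(\psi),N^{\St})$.

\subsubsection{Proof of {\rm(i)}}
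If $e=t=0$, then in each row $A_0$ and $P_0$ are saturated, by
\eqref{bounded}, and $P_0$ lies in the image of $\partial$. So
Lemma~\ref{kernel}(ii) computes the three congruence modules. It remains to
check that \eqref{incl} is an equality. Let $f_1,f_2\in(M_\psi)_L$ satisfy
$f_1+Uf_2\in M_B+N^s_L$. The image of $f_1$ in $M(\Lambda_L/\Lambda)$ is then
fixed by $K'_{v_0}$. By Proposition~\ref{inj} it is killed by the unit
$\psi(\cE_v)$. Thus $f_1\in M_\psi$, and the class of $f_1+Uf_2$ is that of
$Uf_2$, as required.\qed

\subsubsection{Remark}
For $f\in M_\psi$ we have $\partial^{\St}(Uf-bf)=(\eta f,0)$. So when
$e=t=0$, the old form $Uf-bf$ is congruent to a Steinberg form modulo
$\mu^n$. Up to sign, this is the vector used by Sorensen \cite{So}.
Theorem~\ref{ihara} shows that it is not divisible by $\mu$ unless $f$ is,
even when $\mu\mid q+1$.

\section{Automorphic representations}

\subsection{Proof of Corollary~\ref{cor}}
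Let $(N',c)$ be $(N^{\St},n)$ or $(N^s,m)$, with $c>0$. By
Theorem~\ref{main}, some $f\in O(\psi)$ not divisible by $\mu$ is congruent
modulo $\mu^c$ to an element of $N'$. If
$T\in\cH^{\Sigma_\mu}\otimes\OO$ kills $N'$, then $\psi(T)f\in\mu^cM_B$, so
$\psi(T)\in\mu^c$. This is the first assertion. The image of the Hecke
algebra on $N'$ is finite and flat over $\OO$, so its character
$\psi\bmod\mu$ lifts to characteristic zero. The lift is the system of
eigenvalues of an automorphic representation $\pi'$ contributing to $N'$.
\qed

\subsection{Non-tempered endoscopic representations}\label{nontemp}
If $\psi$ comes from such a representation, then $\psi(T_u)=-(q_u^3+1)$ at
every inert place $u\notin\Sigma$ (\cite{Ro}, \cite[\S\S3.7, 6.4]{BG}). A
congruence with $N$ of depth $\val_\mu(q^3+1)$ is constructed in
\cite[\S5.4]{BG}. We check that this depth is exact, and is attained by
Steinberg forms.

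\begin{prop}
Let $\psi$ be non-tempered endoscopic. For $\mu$ prime to $q$ and outside a
finite set independent of $v_0$,
\[
\cC(O(\psi),N^{\St})=\cC(O(\psi),N)\simeq(\OO/(q^3+1))^d.
\]
\end{prop}
\begin{proof}
Fix two inert places outside $\Sigma$. Assume that $t=0$, and that $\mu$ is
prime to $q_u(q_u^3+1)$ for both of them. Let $u$ be one of the two that
differs from $v_0$. The operator $T_u-q_u(q_u^3+1)$ is self-adjoint, and
acts on $M_\psi$ by a unit. It kills $M(R)\cap M'(R)$, by (SA) and because
$G_u=G^1(F_u)K_u$. The proof of Lemma~\ref{surj} then shows that
$M_\psi\oplus0$ lies in the image of $\partial^{\St}$.

We have $U'U=0$ on $M_\psi$, hence $U=0$ there by positivity of the
Petersson product. So $O(\psi)=M_\psi$, and $\partial^{\St}f=(af,0)$ on it.
Lemma~\ref{kernel}(ii) and \eqref{C} give
$\cC(O(\psi),N^{\St})=a^{-1}M_\psi/M_\psi$. The module $\cC(O(\psi),N)$ lies
between this one and $(M_\psi)_L/M_\psi$. It is killed by $a$, since $\tr$
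acts by $a$ on $M_\psi$ and by $0$ on $N$. The two modules are therefore
equal.
\end{proof}

Here $n=\val_\mu(ab)$. If $\mu\mid q+1$ and $\ell\ne3$, then $a$ and $b$ have
the same valuation, and the depth is exactly $n/2$. The exponent of
\cite[Théorème~1]{BG} is thus optimal for these forms.

\subsection{An exceptional characteristic}\label{example}
Take $F=\Q$, $E=\Q(\sqrt{-7})$ and $K=G(\widehat\Z)$, with trivial type and
weight, $L=\Q$ and $\mu=2$. The set $G(\Q)\backslash G(\Af)/K$ has two
elements, with stabilizers of orders $48$ and $336$ (see \cite{Lo}). The
orthogonal complement of the constants is therefore spanned by the
eigenform $f=(1,-7)$, and $f\equiv1\pmod8$. Let $\psi$ be its system of
eigenvalues. Let $v_0$ be an inert prime $q\equiv1\pmod4$, for instance
$q=5$, and keep the notation $\theta,\eta$ of \S\ref{proof}.

Since $T_{v_0}1=qa$, we have $8\mid\eta$. Since $\val_2(ab)=2$, we get
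$m=2$. In particular $\theta\ne0$, so $\psi$ is not non-tempered endoscopic.
The representation generated by $f$ is not a character either, as $|f|$ is
not constant. So $\psi$ is tempered, and $d=1$.

Since $U1=b$, the form $(Uf-bf)/8$ belongs to $O(\psi)$. Thus
$\partial^{\new}O(\psi)$ contains $(af,\theta f)$ and $(\eta f/8,0)$. These
span a submodule of $M_\psi^2$ of colength $m+n-3=n-1$. By
Lemma~\ref{kernel}(ii), there is no congruence modulo $2^n$ between
$O(\psi)$ and $N$. So Theorem~\ref{main}(i) does not extend to every $\mu$.

\begin{thebibliography}{LTXZZ}

\bibitem[Be]{Be} J.~Bellaïche, \emph{Congruences endoscopiques et
représentations galoisiennes}, thesis, Orsay, 2002.

\bibitem[BG]{BG} J.~Bellaïche and P.~Graftieaux, \emph{Augmentation du
niveau pour $\mathrm U(3)$}, Amer. J. Math. 128 (2006). Numbering as in
arXiv:math/0307300.

\bibitem[BZ]{BZ} I.~N.~Bernstein and A.~V.~Zelevinsky,
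\emph{Representations of the group $\GL(n,F)$ where $F$ is a
non-archimedean local field}, Russian Math. Surveys 31 (1976).

\bibitem[BR]{BR} D.~Blasius and J.~Rogawski, \emph{Tate classes and
arithmetic quotients of the two-ball}, in: The zeta functions of Picard
modular surfaces, CRM, Montréal, 1992.

\bibitem[Bo]{Bo} P.~Boyer, \emph{Ihara's lemma and integral modularity
lifting in higher rank}, arXiv:2304.11351.

\bibitem[BS]{BS} M.~Burger and P.~Sarnak, \emph{Ramanujan duals II},
Invent. Math. 106 (1991).

\bibitem[BH]{BH} C.~Bushnell and G.~Henniart, \emph{The local Langlands
conjecture for $\GL(2)$}, Springer, 2006.

\bibitem[Ca1]{Ca1} H.~Carayol, \emph{Sur les représentations
$\ell$-adiques associées aux formes modulaires de Hilbert}, Ann. Sci. École
Norm. Sup. 19 (1986).

\bibitem[Ca2]{Ca2} H.~Carayol, \emph{Formes modulaires et représentations
galoisiennes à valeurs dans un anneau local complet}, Contemp. Math. 165
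(1994).

\bibitem[Ch]{Ch} C.~Chevalley, \emph{Deux théorèmes d'arithmétique},
J. Math. Soc. Japan 3 (1951).

\bibitem[Cl]{Cl} L.~Clozel, \emph{On Ribet's level-raising for
$\mathrm U(3)$}, Amer. J. Math. 122 (2000).

\bibitem[CHT]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for
some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ.
Math. IHÉS 108 (2008).

\bibitem[DDT]{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's last
theorem}, in: Current developments in mathematics 1995, International
Press.

\bibitem[Di]{Di} M.~Dickinson, \emph{On the modularity of certain $2$-adic
Galois representations}, Duke Math. J. 109 (2001).

\bibitem[Fl]{Fl} Y.~Flicker, \emph{On level-raising congruences},
arXiv:0811.4094.

\bibitem[Ge]{Ge} T.~Gee, \emph{Automorphic lifts of prescribed types},
Math. Ann. 350 (2011).

\bibitem[HKP]{HKP} T.~Haines, R.~Kottwitz and A.~Prasad,
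\emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. 25 (2010).

\bibitem[KW]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity
conjecture (I), (II)}, Invent. Math. 178 (2009).

\bibitem[Ki1]{Ki1} M.~Kisin, \emph{Potentially semi-stable deformation
rings}, J. Amer. Math. Soc. 21 (2008).

\bibitem[Ki2]{Ki2} M.~Kisin, \emph{Moduli of finite flat group schemes, and
modularity}, Ann. of Math. 170 (2009).

\bibitem[LTXZZ]{LTXZZ} Y.~Liu, Y.~Tian, L.~Xiao, W.~Zhang and X.~Zhu,
\emph{On the Beilinson--Bloch--Kato conjecture for Rankin--Selberg
motives}, Invent. Math. 228 (2022).

\bibitem[Lo]{Lo} D.~Loeffler, \emph{Explicit calculations of automorphic
forms for definite unitary groups}, LMS J. Comput. Math. 11 (2008).

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg,
\emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Pr]{Pr} D.~Prasad, \emph{Relating invariant linear form and local
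epsilon factors via global methods}, Duke Math. J. 138 (2007).

\bibitem[Ro]{Ro} J.~Rogawski, \emph{Automorphic representations of unitary
groups in three variables}, Ann. of Math. Studies 123, 1990.

\bibitem[Sk]{Sk} C.~Skinner, \emph{A note on the $p$-adic Galois
representations attached to Hilbert modular forms}, Doc. Math. 14 (2009).

\bibitem[So]{So} C.~M.~Sorensen, \emph{A generalization of level-raising
congruences for algebraic modular forms}, Ann. Inst. Fourier 56 (2006);
arXiv:math/0504332.

\bibitem[Ta]{Ta} R.~Taylor, \emph{On Galois representations associated to
Hilbert modular forms}, Invent. Math. 98 (1989).

\bibitem[TW]{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of
certain Hecke algebras}, Ann. of Math. 141 (1995).

\bibitem[Vi]{Vi} M.-F.~Vignéras, \emph{Représentations $l$-modulaires d'un
groupe réductif $p$-adique avec $l\ne p$}, Birkhäuser, 1996.

\bibitem[Ya]{Ya} X.~Yang, \emph{On Ihara's lemma for definite unitary
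groups}, arXiv:2504.07504.

\end{thebibliography}

\end{document}
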